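\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\JCTB}{{\it J. Combin. Theory Ser. B}}
\newcommand{\signedfan}[7]{%
\begin{tikzpicture}[scale=0.8]
\coordinate (v) at (0,0);
\coordinate (a) at (150:1.3); \coordinate (b) at (110:1.3);
\coordinate (c) at (70:1.3);  \coordinate (d) at (30:1.3);
\draw[#1] (v)--(a); \draw[#2] (v)--(b);
\draw[#3] (v)--(c); \draw[#4] (v)--(d);
\draw[#5] (a)--(b); \draw (b)--(c); \draw[#6] (c)--(d);
\foreach \p in {v,a,b,c,d} \fill (\p) circle (0.06);
\node[below] at (v) {\scriptsize $v$};
\node at (150:1.6) {\scriptsize $x_1$}; \node at (110:1.6) {\scriptsize $x_2$};
\node at (70:1.6) {\scriptsize $x_3$};  \node at (30:1.6) {\scriptsize $x_4$};
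\node at (0,-0.9) {\footnotesize #7};
\end{tikzpicture}}

\begin{document}
\title{A short proof of the $4$-flow theorem for\\ triangularly connected signed graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A connected graph is triangularly connected if any two nonparallel edges are
linked by a chain of triangles in which consecutive triangles share an edge.
Li, Li, Luo and Zhang proved that, with the exception of one signed wheel on six
vertices, every flow-admissible triangularly connected signed graph has a
nowhere-zero $4$-flow, and that infinitely many unbalanced ones have no
nowhere-zero $3$-flow. We give a short proof of their theorem. It constructs an
integer flow with no value divisible by $4$ and turns it into a nowhere-zero
$4$-flow by Tutte's factor theorem. A single fan of three triangles takes the
place of the eleven forbidden configurations of the original proof.
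\end{abstract}

\section{Introduction}

All graphs considered here are finite, and loops and parallel edges are allowed.
Undefined terms are as in \cite{BM}.

Tutte \cite{Tutte54} studied integer flows as the duals of colorings of plane
graphs. Bouchet \cite{Bouchet}, motivated by graphs on nonorientable surfaces,
carried the notion over to signed graphs and made the following conjecture.

\begin{conjecture}[Bouchet \cite{Bouchet}]
A signed graph with a nowhere-zero integer flow has a nowhere-zero $6$-flow.
\end{conjecture}

The bound $11$ of DeVos {\it et al.}~\cite{DLLLZZ} was recently lowered to $9$
by Han {\it et al.}~\cite{HLLZ} and to $8$ by Echeverr\'{\i}a and Henderschedt
\cite{EH}. The bound $4$ holds for some families, among them $4$-edge-connected
signed graphs \cite{RZ} and signed Eulerian graphs \cite{MS}.

This paper concerns triangularly connected graphs. Their $3$-flows and $4$-flows
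were studied in the unsigned case by Fan {\it et al.}~\cite{Fan}. The signed
case is the subject of the following theorem. Here $W_n$ is the wheel with $n$
spokes, and $\sigma^*$ is the signature whose negative edges are the rim edges.

\begin{theorem}[Li, Li, Luo and Zhang \cite{LLLZ}]\label{main}
A flow-admissible triangularly connected signed graph has a nowhere-zero
$4$-flow if and only if it is not equivalent to $(W_5,\sigma^*)$. Furthermore,
infinitely many unbalanced triangularly connected signed graphs have a
nowhere-zero $4$-flow and no nowhere-zero $3$-flow.
\end{theorem}

The proof in \cite{LLLZ}, the only earlier one known to us, starts from a
$\Z_3$-flow with few zeros, converts it to an integer $3$-flow, and repairs the
zeros along short circuits. It requires a study of the bridges of the support,
the exclusion of eleven configurations, and a further case analysis of
triangle-paths.

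We give a shorter proof by looking for an integer flow, with values of any size,
that has no value divisible by $4$. Such a flow can be built greedily along
paths with at most three edges, since three edges exclude at most three residues
modulo $4$. The construction starts from a balanced circuit of length at most
three or from a fan of three unbalanced triangles. The fan can be used in four
ways, and in a minimal counterexample the failure of all four forces the wheel
$W_5$. Apart from elementary facts, the only result that we quote is Tutte's
factor theorem.

Two of the tools are adapted from earlier work. Growing a subgraph by a few
edges at a time is Seymour's closure method \cite{Seymour}, which was used for
signed graphs by Z\'yka \cite{Zyka} and in \cite{LLLZ}. We apply it to a variant
of the group connectivity of Jaeger {\it et al.}~\cite{JLPT}. The reduction of
the flow values (Lemma~\ref{lift}) follows, with modulus $4$, the argument by
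which Echeverr\'{\i}a and Henderschedt \cite{EH} lift $\Z_6$-flows. Related
conversions are due to Xu and Zhang \cite{XZ} for $\Z_3$-flows and to Nurse
\cite{Nurse}, who lifts $\Z_6$-flows by a perfect matching.

Section~\ref{se:notation} fixes the notation and Section~\ref{se:lemmas} proves
the lemmas. Section~\ref{se:sharp} treats the exceptional wheel and the examples
without nowhere-zero $3$-flows. Section~\ref{se:proof} completes the proof of
Theorem~\ref{main}.

\section{Notations and Terminology}\label{se:notation}

Distinct triangles $T_1,\dots,T_m$ form a \emph{triangle-path} if consecutive
ones have exactly one edge in common and the other pairs have none. A connected
graph is \emph{triangularly connected} if any two distinct nonparallel edges lie
in the first and the last triangle, respectively, of some triangle-path.

For $U\subseteq V(G)$, let $\delta(U)$ be the set of edges with exactly one end
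in $U$. We say that $U$ \emph{spans} an edge if it contains both of its ends.
The number of edges between disjoint vertex sets $S$ and $T$ is denoted by
$e(S,T)$. For a function $f$ and a subset $X$ of its domain, put
$f(X)=\sum_{x\in X}f(x)$.

In a \emph{signed graph} $(G,\sigma)$, the \emph{signature} $\sigma$ marks each
edge as positive or negative. We write $E_N(H)$ for the set of negative edges of
a subgraph $H$. A circuit is \emph{balanced} if it has an even number of
negative edges, and a signed graph is \emph{unbalanced} if some circuit is not
balanced. \emph{Switching} at a vertex $v$ changes the signs of the edges of
$\delta(\{v\})$, and signatures related by switchings are \emph{equivalent}.
Thus equivalent signatures differ exactly on a set of the form $\delta(U)$.

An \emph{orientation} directs each of the two halves of every edge. A positive
edge points away from one end and towards the other. A negative edge points away
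from both ends or towards both. The \emph{boundary} of $f:E(G)\to\Z$ at a vertex
$v$, denoted by $\partial f(v)$, is the sum of $f$ over the half-edges at $v$
pointing away from $v$, minus the sum over those pointing towards $v$. If
$\partial f=0$, then $f$ is a \emph{flow}. A flow with $0<|f(e)|<k$ for all $e$
is a \emph{nowhere-zero $k$-flow}, or \emph{$k$-NZF}. A signed graph is
\emph{flow-admissible} if it has a $k$-NZF for some $k$.

Switching at $v$ preserves flows if we also reverse the half-edges at $v$. In
particular, a balanced circuit $C$ carries a flow $\chi_C$ with values $\pm1$ on
$C$ and $0$ elsewhere. Reversing an edge and negating its value preserves the
boundary, so we may always let negative edges point away from their ends. Then
\begin{equation}\label{eq:sum}
\sum_{v\in V(G)}\partial f(v)=2f(E_N(G)).
\end{equation}
We use three elementary facts.
\begin{enumerate}
\item[(F1)] By \eqref{eq:sum}, a signed graph with exactly one negative edge is
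not flow-admissible.
\item[(F2)] A set of $k\ne1$ edges can be given values in $\{\pm1,\pm2\}$ with
sum zero: use pairs $1,-1$ and at most one triple $1,1,-2$.
\item[(F3)] If a simple graph has a vertex $v$ adjacent to all other vertices,
then two signatures with the same unbalanced triangles are equivalent. Indeed,
we can switch until they agree on the edges at $v$, and the triangles through
$v$ determine the other signs.
\end{enumerate}

\begin{definition}
An integer-valued function on edges is \emph{good} if none of its values is
divisible by $4$. A subgraph $H$ of a signed graph is \emph{flexible} if every
$\beta:V(H)\to\Z$ with $\beta(V(H))=0$ is the boundary of a good function on
$E(H)$.
\end{definition}

Flexibility refers to the actual signs on $H$ and may be lost by switching at a
vertex of $H$. An \emph{ear} of $H$ is a path, or a circuit regarded as a path
whose two ends coincide, that has at least one edge, has no edge in $H$, and
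meets $V(H)$ exactly in its ends.

\section{Lemmas}\label{se:lemmas}

We first show that in a $3$-edge-connected signed graph it is enough to find a
good flow.

\begin{theorem}[Tutte \cite{Tutte52,Tutte81}]\label{factor}
Let $G$ be a loopless graph and let $b:V(G)\to\Z_{\ge0}$. Then $G$ has a
spanning subgraph in which every vertex $v$ has degree $b(v)$ if and only if
\begin{equation}\label{eq:tutte}
b(S)+\sum_{v\in T}\bigl(d(v)-b(v)\bigr)-e(S,T)\ \ge\ q(S,T)
\end{equation}
for all disjoint $S,T\subseteq V(G)$. Here $q(S,T)$ counts the vertex sets $K$
of components of $G-(S\cup T)$ for which $b(K)+e(K,T)$ is odd.
\end{theorem}

\begin{lemma}\label{lift}
If a loopless $3$-edge-connected signed graph $(G,\sigma)$ has a good flow, then
it has a $4$-NZF.
\end{lemma}

\begin{proof}
As in \cite{EH}, replace each positive edge by a path of two negative edges, and
call the new graph $G'$. A flow of $G'$ is a function whose values sum to zero
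at each vertex. The flows of $G$ and $G'$ correspond, a value $t$ on a positive
edge becoming the two values $t,-t$. So $G'$ has a good flow $g$, and it
suffices to find a $4$-NZF of $G'$. From now on we work in $G'$.

Let $r(e)\in\{1,2,3\}$ be the residue of $g(e)$ modulo $4$. Then
$b(v)=\frac14\sum_{e\ni v}r(e)$ is an integer for each vertex $v$. By
\eqref{eq:sum} we have $g(E(G'))=0$, so $b(V(G'))=\frac12r(E(G'))$ is even. If
$F$ is a spanning subgraph with degrees $b$, then subtracting $4$ from $r$ on
the edges of $F$ gives a $4$-NZF. It remains to verify \eqref{eq:tutte}.

Fix $S$ and $T$. For a component $K$ of $G'-(S\cup T)$, give an edge
$e\in\delta(K)$ the weight $r(e)$ if it ends in $S$ and the weight $4-r(e)$ if
it ends in $T$. Let $w(K)$ be the total weight of $\delta(K)$. Four times the
left side of \eqref{eq:tutte} is
\[
\sum_{v\in S}\sum_{e\ni v}r(e)+\sum_{v\in T}\sum_{e\ni v}\bigl(4-r(e)\bigr)
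-4e(S,T)\ \ge\ \sum_K w(K),
\]
because an edge between $S$ and $T$ contributes $0$, and an edge inside $S$ or
$T$ contributes a positive amount. So we need only show that $w(K)\ge4$ whenever
$b(K)+e(K,T)$ is odd. Note that such a set $K$ is not $V(G')$.

We have $w(K)\equiv r(\delta(K))\equiv 4b(K)\equiv0\pmod 2$. Hence $w(K)\ge4$ if
$|\delta(K)|\ge3$. Suppose that $|\delta(K)|\le2$. Since $G$ is
$3$-edge-connected, $K$ contains all or none of $V(G)$, and so $K$ or its
complement is a single subdividing vertex $z$. The two residues at $z$ add up to
$4$. Thus $b(z)=1$, and $b(K)$ is odd in both cases. Therefore $e(K,T)$ is even.
The two edges of $\delta(K)$ then both end in $S$ or both end in $T$, and
$w(K)=4$.
\end{proof}

The next two lemmas supply flexible subgraphs.

\begin{lemma}\label{ear}
If $H$ is flexible and $P$ is an ear of $H$ with at most three edges, all
positive, then $H\cup P$ is flexible. In particular, an all-positive circuit of
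length at most three is flexible.
\end{lemma}

\begin{proof}
Let $\beta:V(H\cup P)\to\Z$ have sum zero. Direct $P=w_0w_1\cdots w_\ell$ from
$w_0$ to $w_\ell$ and put $f(w_iw_{i+1})=t+\beta(w_1)+\dots+\beta(w_i)$ for
$0\le i<\ell$. Each edge excludes one residue of $t$ modulo $4$, so $f$ is good
on $P$ for some $t$. Now $\beta-\partial f$ vanishes outside $V(H)$ and has sum
zero by \eqref{eq:sum}. It is therefore the boundary of a good function on
$E(H)$, which extends $f$ as required. For the last assertion, take $H$ to be a
single vertex.
\end{proof}

By a \emph{fan} we mean the graph formed by a path $x_1x_2x_3x_4$ and a further
vertex $v$ joined to each $x_i$. In a fan, put
\begin{align*}
N_1&=\{vx_2,vx_4\}, & N_2&=\{vx_2,x_3x_4\},\\
N_3&=\{vx_3,vx_1\}, & N_4&=\{vx_3,x_1x_2\}.
\end{align*}
Each $N_i$ contains exactly one edge of each triangle of the fan; see
Figure~\ref{fig:fan}.

\begin{figure}[ht]
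\centering
\signedfan{solid}{dashed}{solid}{dashed}{solid}{solid}{$N_1$}\hfill
\signedfan{solid}{dashed}{solid}{solid}{solid}{dashed}{$N_2$}\hfill
\signedfan{dashed}{solid}{dashed}{solid}{solid}{solid}{$N_3$}\hfill
\signedfan{solid}{solid}{dashed}{solid}{dashed}{solid}{$N_4$}
\caption{\small Four equivalent signatures of the fan, with the negative edges
dashed.}
\label{fig:fan}
\end{figure}

\begin{lemma}\label{fan}
A signed fan $H$ with $E_N(H)\in\{N_1,N_2,N_3,N_4\}$ is flexible.
\end{lemma}

\begin{proof}
By symmetry assume that $E_N(H)$ is $N_1$ or $N_2$. The circuit $C=vx_1x_2x_3v$
contains neither negative edge and $D=vx_2x_3x_4v$ contains both. So $C$ and $D$
are balanced, and together they cover $H$.

Let $\beta:V(H)\to\Z$ have sum zero. Since $H$ has an all-positive spanning
tree, some integer function $f$ with $\partial f=\beta$ vanishes on both
negative edges. Choose $s$ so that $f+s\chi_C$ is good on the three edges of
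$E(C)\setminus E(D)$, and consider $f+s\chi_C+t\chi_D$. Each of the four edges
of $D$ excludes one residue of $t$ modulo $4$, but the two negative edges
exclude the same residue $0$. Hence some $t$ gives a good function with boundary
$\beta$.
\end{proof}

Triangular connectivity will be used only through the following property of a
graph $G$.
\begin{quote}
$(*)$ For each $U\subsetneq V(G)$ that spans an edge, some triangle of $G$ has
exactly two vertices in $U$.
\end{quote}
A triangularly connected graph satisfies $(*)$: take a triangle-path from an
edge spanned by $U$ to an edge of $\delta(U)$, and consider its first triangle
with a vertex outside $U$.

\begin{lemma}\label{grow}
Let $(G,\sigma)$ be a loopless signed graph of minimum degree at least three
that satisfies $(*)$ and has no good flow. Let $H$ be a flexible subgraph with
at least one edge. Then, after switching at some vertices outside $H$, exactly
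one edge of $E(G)\setminus E(H)$ is negative.
\end{lemma}

\begin{proof}
Choose switchings outside $V(H)$ and a flexible subgraph $Z\supseteq H$ such
that all edges of $E(Z)\setminus E(H)$ are positive and $|E(Z)|$ is maximum.
Then every ear of $Z$ of length at most three has an odd number of negative
edges. Otherwise we could make it all-positive by switching at its internal
vertices and add it to $Z$ by Lemma~\ref{ear}.

We claim that $U=V(Z)$ equals $V(G)$. Suppose not, and let $X$ be the set of
vertices outside $U$ with at least two edges to $U$. By $(*)$, $X\ne\emptyset$.
Any two edges from a vertex $x\in X$ to $U$ form an ear, so there are exactly
two of them and their signs differ. It follows that
\begin{equation}\label{eq:nbr}
\text{if $x\in X$ is adjacent to $w\notin U$, then $w$ has no neighbor in $U$.}
\end{equation}
Indeed, otherwise one of the two edges from $x$ to $U$ would complete an ear of
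length three through $x$ and $w$ with an even number of negative edges.

A vertex of $X$ has degree at least three, so it has a neighbor outside $U$. By
\eqref{eq:nbr} this neighbor is not in $X$. Thus $U\cup X\ne V(G)$, and $(*)$
gives a triangle $xyw$ with $x,y\in U\cup X$ and $w\notin U\cup X$. As
$w\notin X$, we may assume that $x\in X$. Then $y\notin X$ by \eqref{eq:nbr}. So
$y$ is a neighbor of $w$ in $U$, contrary to \eqref{eq:nbr}. This proves the
claim.

Every edge outside $Z$ is now an ear of length one, and hence is negative. If
the number of these edges is not one, give them values with sum zero by (F2).
The resulting boundary has sum zero by \eqref{eq:sum}, so a good function on
$E(Z)$ cancels it. This yields a good flow of $(G,\sigma)$, a contradiction.
\end{proof}

\section{Sharpness of Theorem \ref{main}}\label{se:sharp}

Wheels provide both the exception and an infinite family without $3$-NZFs. Each
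$(W_n,\sigma^*)$ is unbalanced and triangularly connected. Part (1) below is due
to Hu and Li \cite{HuLi}, and we include a proof for completeness.

\begin{proposition}\label{wheels}
{\rm(1)} $(W_5,\sigma^*)$ has no $4$-NZF.

\noindent{\rm(2)} If $n$ is divisible by $4$ but not by $3$, then
$(W_n,\sigma^*)$ has a $4$-NZF and no $3$-NZF.
\end{proposition}

\begin{proof}
Switch at the hub, so that all edges are negative. The flows are then obtained
by giving the rim edges, in cyclic order, values $a_1,\dots,a_n$ with sum zero,
and the spokes the values $-(a_i+a_{i+1})$, with indices modulo $n$.

(1) In a $4$-NZF, no $a_i$ and no $a_i+a_{i+1}$ is divisible by $4$. So no two
consecutive rim values are even, and consecutive odd ones are congruent modulo
$4$. Thus at least three of the five rim values are odd. As their sum is zero,
exactly four are odd, say $a_1,\dots,a_4$. But then
$a_1+\dots+a_5\equiv4a_1+2\not\equiv0\pmod4$, a contradiction.

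(2) Repeating $1,2,-1,-2$ around the rim gives a $4$-NZF. In a $3$-NZF, the
three values at a rim vertex are nonzero modulo $3$ and have sum zero, so they
are congruent modulo $3$. Hence all edges have the same nonzero residue, and the
equation at the hub forces $3\mid n$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{se:proof}

By Proposition~\ref{wheels}, it remains to find a $4$-NZF in every
flow-admissible triangularly connected signed graph that is not equivalent to
$(W_5,\sigma^*)$. If there is only one vertex, give the positive loops the value
$1$ and apply (F1) and (F2) to the negative loops. If there are at least two
vertices, then there is no loop, since a loop lies in no triangle. So it
suffices to prove the following statement.

\begin{quote}\em
Let $(G,\sigma)$ be a connected, loopless, flow-admissible signed graph with at
least two vertices that satisfies $(*)$. Then $(G,\sigma)$ has a $4$-NZF or is
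equivalent to $(W_5,\sigma^*)$.
\end{quote}

Let $(G,\sigma)$ be a counterexample with the fewest vertices. Suppose first
that $|V(G)|=2$, and direct all positive edges the same way. A function is then
a flow exactly when it sums to zero on the positive edges and on the negative
edges. Neither class is a single edge, by flow-admissibility, so (F2) gives a
$4$-NZF. Hence $|V(G)|\ge3$, and by $(*)$ every edge lies in a triangle.

\medskip\noindent
{\bf (I)} {\em $G$ is $3$-edge-connected.}

\medskip\noindent
{\bf Proof of (I).} Suppose that a vertex $w$ has degree less than three. Then
it has degree two and lies in a triangle $wxy$. Replace the path $xwy$ by a new
edge $xy$ whose sign is the product of the signs on the path, and call the
result $G'$. For every $k$, the signed graph $G'$ has a $k$-NZF if and only if
$G$ does. Also $G'\ne W_5$, since $G'$ has parallel edges. To verify $(*)$ for a
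set $U$ in $G'$, apply it in $G$ to $U\cup\{w\}$ if $x,y\in U$, and to $U$
otherwise. The triangle obtained does not have vertex set $\{w,x,y\}$, so it
avoids $w$ and lies in $G'$. Thus $G'$ is a smaller counterexample, which is
impossible. So $G$ has minimum degree at least three.

Now suppose that $|\delta(U)|\le2$ for some nonempty $U\subsetneq V(G)$. Then
both $U$ and $V(G)\setminus U$ span an edge. By $(*)$ for $U$, the cut consists
of two edges with different ends in $U$. By $(*)$ for $V(G)\setminus U$, these
edges have the same end in $U$, a contradiction. \hfill$\Box$

\medskip
By (I) and Lemma~\ref{lift}, $(G,\sigma)$ has no good flow. So Lemma~\ref{grow}
applies to $G$ with any signature equivalent to $\sigma$.

\medskip\noindent
{\bf (II)} {\em $G$ is simple and all its triangles are unbalanced.}

\medskip\noindent
{\bf Proof of (II).} Suppose that $G$ has a balanced circuit of length two or
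three, and switch to make it all-positive. It is then flexible by
Lemma~\ref{ear}. Lemma~\ref{grow} gives an equivalent signature with exactly one
negative edge, contrary to (F1). So there is no such circuit. Two parallel edges
would therefore have opposite signs. Exchanging one for the other in a triangle
would give two triangles of which one is balanced, a contradiction.
\hfill$\Box$

\medskip\noindent
{\bf (III)} {\em $G$ contains a fan.}

\medskip\noindent
{\bf Proof of (III).} If $G=K_4$, then by (II) and (F3) we may take all edges to
be negative, and the values $1,1,-2$ on the three perfect matchings form a
$4$-NZF. If $G$ properly contains a $K_4$, then by $(*)$ a fifth vertex is
adjacent to two of its vertices, and these five vertices carry a fan.

So assume that $G$ contains no $K_4$. By (I) and (II), $|V(G)|\ge4$. Applying
$(*)$ to the vertex set of a triangle, we find an edge $xy$ whose ends have at
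least two common neighbors. Let $U$ consist of $x$, $y$ and all their common
neighbors. These neighbors are pairwise nonadjacent and have degree at least
three, so $U\ne V(G)$. By $(*)$ and the symmetry of $x$ and $y$, there is a
triangle $pxw$ with $p\notin U$ and $w\in U\setminus\{x,y\}$. If $w'$ is another
common neighbor of $x$ and $y$, then $x$ and the path $pwyw'$ form a fan.
\hfill$\Box$

\medskip\noindent
{\bf The final step.} Let $H$ be a fan in $G$, labeled as in
Figure~\ref{fig:fan}. For each $i\in\{1,2,3,4\}$, by (II) and (F3) we can switch
so that $E_N(H)=N_i$. By Lemmas~\ref{fan} and \ref{grow}, there is then an edge
$e_i\notin E(H)$ such that $N_i\cup\{e_i\}$ is the set of negative edges of a
signature equivalent to $\sigma$. Since all triangles are unbalanced,
\begin{equation}\label{eq:hit}
\text{every triangle of $G$ with no edge in $N_i$ contains $e_i$.}
\end{equation}
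If $e_1=e_2$, then the first two of these signatures differ in exactly two
edges. These edges form a cut, contrary to (I). So $e_1\ne e_2$, and likewise
$e_3\ne e_4$.

If $x_1x_3$ were an edge, then \eqref{eq:hit} for the triangle $x_1x_2x_3$ would
give $e_1=e_2=x_1x_3$. So $x_1x_3\notin E(G)$, and by symmetry
$x_2x_4\notin E(G)$. The only possible edge outside $H$ with both ends in $V(H)$
is thus $x_1x_4$. Since $e_1\ne e_2$, it follows that $V(H)\ne V(G)$.

Call a triangle \emph{outer} if it has a vertex outside $H$. An outer triangle
has at most one edge in $H$, so it avoids one of the disjoint sets $N_1\cup N_2$
and $N_3\cup N_4$. By \eqref{eq:hit} it contains the pair $e_1,e_2$ or the pair
$e_3,e_4$. As $G$ is simple, each pair lies in at most one triangle. On the
other hand, every vertex lies in at least two triangles, because its degree is
at least three and each of its edges lies in a triangle. Hence there are exactly
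two outer triangles, $T_1$ containing $e_1,e_2$ and $T_2$ containing $e_3,e_4$,
and every vertex outside $H$ lies in both. By $(*)$ for $V(H)$, one of them has
just one vertex outside $H$. Therefore $G$ has exactly one vertex $p$ outside
$H$.

If $x_1x_4$ were an edge, then \eqref{eq:hit} for the triangle $vx_1x_4$ would
give $e_2=e_4=x_1x_4$, and so $T_1=T_2=px_1x_4$. Hence $H$ is an induced
subgraph, and $x_1$ and $x_4$, having degree at least three, are adjacent to
$p$. If $p$ were not adjacent to $v$, then the triangles through $px_1$ and
$px_4$ would be $px_1x_2$ and $px_3x_4$, and $px_2x_3$ would be a third outer
triangle. So $p$ is adjacent to $v$, and the two outer triangles are $pvx_1$ and
$pvx_4$. Every edge at $p$ lies in one of them. Thus $G$ is the wheel $W_5$ with
hub $v$ and rim $x_1x_2x_3x_4px_1$. By (II) and (F3), $\sigma$ is equivalent to
$\sigma^*$. This contradicts the choice of $(G,\sigma)$ and proves
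Theorem~\ref{main}. \hfill$\Box$

\end{document}
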